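\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\R}{\mathbb R}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\sgn}{sgn}

\title[The cost of shifting a Burgers standing wave]{A short proof of the
development by $\Gamma$-convergence for the stationary Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Burgers equation, Quasi-potential, Variational convergence,
Relative entropy}
\subjclass[2020]{Primary 49J45, 35A15; Secondary 34B40, 82B24}

\begin{document}

\begin{abstract}
We study the energy associated with the viscous Burgers equation on a long
interval, for boundary data connected by a standing wave. Bertini and
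Ponsiglione computed the exponentially small cost of shifting the wave by means
of a development by $\Gamma$-convergence. We give a short, self-contained proof
of their theorem. For each positive value of the current up to that of the
wave, the energy splits into two relative entropies and a term fixed by the
boundary values. This identity determines the minimizers, gives an exact
formula for the cost of a shift, and reduces compactness to an estimate for a
scalar differential equation. It also yields the $\Gamma$-convergence of the
unscaled energies, on the line and on the half-line.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

This note concerns the viscous Burgers equation with Dirichlet data,
\begin{equation}\label{burgers}
  \begin{cases}
    u_t+f(u)_x=u_{xx}, & x\in(a,b),\\
    u(t,a)=u_-,\quad u(t,b)=u_+,
  \end{cases}
\end{equation}
where $f(u)=u(1-u)$ and $0<u_-<u_+<1$. Along a stationary solution the
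\emph{current} $f(u)-u'$ is constant. On a bounded interval the data determine
both the current and the solution. On the whole line, if $u_\pm=(1\pm\alpha)/2$,
the standing wave $\bar u(x)=\frac12+\frac\alpha2\tanh\frac{\alpha x}2$ and all
its translates are stationary, with current $J=(1-\alpha^2)/4$. The endpoints of
a long interval $(-\ell,\ell)$ break this degeneracy, and one asks how much
energy it takes to move the wave a distance $z$ from the middle.

The relevant energy is the quasi-potential, which governs the large deviations
of the invariant measure of the boundary driven weakly asymmetric exclusion
process. Set $s(p)=p\log p+(1-p)\log(1-p)$ and $\phi_\pm=s'(u_\pm)$. For
$b-a>\phi_+-\phi_-$, Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim
\cite{bd} showed that the quasi-potential of a profile $u$ is, up to a constant,
the minimum of
\begin{equation}\label{energy}
  \int_a^b\big[s(u)+s(\phi')+(1-u)\phi-\log(1+e^\phi)\big]\,dx
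\end{equation}
over the functions $\phi$ that go from $\phi_-$ to $\phi_+$ with
$0\le\phi'\le1$. A formula of this type had been found by Enaud and Derrida
\cite{ed} for boundary data in the opposite order.

Bertini and Ponsiglione \cite{bp} analyzed \eqref{energy} as the interval grows.
Their main theorem is a development by $\Gamma$-convergence in the sense of
\cite{ab}. It says that the excess of the energy over its minimum on the line,
multiplied by $e^{\alpha\ell}$, is equi-coercive and $\Gamma$-converges. The
limit is finite only on the translates of the wave, and the translate by $z$ has
cost
\[
  \frac{8\alpha}{1-\alpha^2}\cosh(\alpha z).
\]
The analogous result for the van der Waals functional is in \cite{bbb}. The
argument of \cite{bp}, the only one we know of, has three stages. Minimizers on
bounded intervals are found by the direct method and the Euler--Lagrange
equation. Coercivity, semicontinuity and $\Gamma$-convergence of the unscaled
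energies are then proved on the half-line, using an interpolation estimate for
$\int|s(\phi')|$, and transferred to the line. Finally, two singular integrals
are expanded to find the asymptotics of the current and of the minimal energy.

Our purpose is to replace these stages by one algebraic identity. For every
$j\in(0,J]$, the integrand in \eqref{energy} is the sum of the constant $\log j$,
a total derivative, and two relative entropies. The entropies vanish exactly on
the stationary solutions with current $j$. We use the identity twice. Let $J_t$
be the current of the stationary solution on $(-t,t)$. Taking $j=J_{\ell\pm z}$
on the two sides of $z$ shows that, when $\ell-|z|>\phi_+$, the least excess
energy compatible with $\phi(z)=0$ is exactly
\[
  E(\ell+z)+E(\ell-z),\qquad E(L)=\int_L^\infty\log\frac J{J_t}\,dt .
\]
Taking $j=J$ shows that the excess energy controls the error in the first order
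equation solved by the wave, and hence the distance from a translate of the
wave. No existence theorem, Euler--Lagrange equation or lower semicontinuity is
needed, and the only compactness used is that of a bounded interval of $\R$.

The mechanism is classical. The identity is an instance of Weierstrass' excess
formula \cite{gh}, and the case $j=J$ is the analogue of the Modica--Mortola
trick \cite{mm}. For the van der Waals functional, the use of the first integral
as a parameter on long intervals goes back at least to \cite{cgs}. The relative
entropy of $u$ with respect to the auxiliary profile appears in
\cite[(2.7)]{ed}. The value of the energy on a stationary solution, which is the
equality case of our identity, is computed in \cite[(2.4)]{ed} and in the proof
of \cite[Lemma~4.4]{bp}. From \cite{bp} we keep the idea of locating the wave by
the zero of $\phi$, and the recovery sequence made of two stationary solutions
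glued at that point.

Section~\ref{s:2} contains the setting and the identity. Section~\ref{s:4}
proves the main theorem, \cite[Theorem~4.1]{bp}, and depends only on
Section~\ref{s:2}. In Section~\ref{s:3} we show that the identity also gives the
two remaining theorems of that paper, \cite[Theorems~3.3 and~3.4]{bp}. The
numbering of \cite{bp} refers to its arXiv version.

\section{The variational setting}\label{s:2}

In this section we define the functionals, decompose them, and read off their
minimizers. With $s$ and $\phi_\pm$ as above and $0\log0=0$, let
\[
  g(u,r,p):=s(u)+s(p)+(1-u)r-\log(1+e^r),\qquad u,p\in[0,1],\ r\in\R .
\]
We work on $I=\R$ if $u_-+u_+=1$ and on $I=\R_+$ if $u_-+u_+>1$. Since
$g(1-u,-r,p)=g(u,r,p)$, the remaining case $u_-+u_+<1$, $I=\R_-$, reduces to the
second one by the reflection $(u,\phi)(x)\mapsto(1-u(-x),-\phi(-x))$. Put
\[
  \alpha:=2u_+-1\in(0,1),\qquad J:=f(u_+)=\tfrac14(1-\alpha^2),
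\]
and note that $[\phi_-,\phi_+]\subseteq[-\phi_+,\phi_+]$.

Let $\mc C$ be the set of absolutely continuous $\phi:I\to\R$ with
$0\le\phi'\le1$ that tend to $\phi_-$ at the left end of $I$ and to $\phi_+$ at
the right end. We give $\mc X:=L^\infty(I;[0,1])\times\mc C$ the product of the
weak* and the uniform topologies, which is metrizable. Let $(u_*,\phi_*)$ equal
$(u_\pm,\phi_\pm)$ on $I\cap\R_\pm$, and set
\begin{align*}
  \mc D&:=\big\{(u,\phi)\in\mc X:\ u-u_*\in L^2(I),\
     \phi-\phi_*\in L^1(I)\big\},\\
  B_\ell&:=\big\{(u,\phi)\in\mc X:\ (u,\phi)=(u_*,\phi_*)
     \text{ for } |x|\ge\ell\big\}\subset\mc D .
\end{align*}
We have $g(u_*,\phi_*,0)=\log J$. The energy on $I$ is
\[
  \mc G(u,\phi):=\int_I\big[g(u,\phi,\phi')-\log J\big]\,dx
  \quad\text{on }\mc D,\qquad
  \mc G:=+\infty\quad\text{on }\mc X\setminus\mc D .
\]
The integral is well defined by Proposition~\ref{p:id} below. The energy
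$\mc G_\ell$ on $I_\ell:=I\cap(-\ell,\ell)$ equals $\mc G$ on $B_\ell$ and
$+\infty$ elsewhere. These are the functionals of \cite{bp}.

As usual \cite{braides}, $F_\ell$ \emph{$\Gamma$-converges} to $F$ if
$\liminf F_\ell(\xi_\ell)\ge F(\xi)$ whenever $\xi_\ell\to\xi$, and each $\xi$ is
the limit of some $\xi_\ell$ with $\limsup F_\ell(\xi_\ell)\le F(\xi)$. The family
is \emph{equi-coercive} if every sequence with $\ell\to\infty$ and
$\limsup F_\ell(\xi_\ell)<+\infty$ is precompact. We write
$\tau_zu:=u(\cdot-z)$.

Let $\rho(r):=e^r/(1+e^r)$ be the inverse of $s'$. For $0<j\le J$ define
\[
  q_j(r):=1-\frac j{f(\rho(r))}=1-2j(1+\cosh r),\qquad q:=q_J .
\]
Then $\phi'=q_j(\phi)$ if and only if $u=\rho(\phi)$ solves $u'=f(u)-j$. If
$j=(1-\beta^2)/4$, the solution of this equation with $u(0)=1/2$ is
\begin{equation}\label{tanh}
  u(x)=\frac12+\frac\beta2\tanh\frac{\beta x}2 .
\end{equation}
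We denote by $\bar u$ the function \eqref{tanh} with $\beta=\alpha$, translated
so that $\bar u(0)=u_-$ when $I=\R_+$. Thus $\bar\phi:=s'(\bar u)$ solves
$\bar\phi'=q(\bar\phi)$, and $(\bar u,\bar\phi)\in\mc D$.

Each $q_j$ is even, concave, and decreasing on $\R_+$. On $[-\phi_+,\phi_+]$ we
have $0<q_j<1$ if $j<J$, whereas $q(0)=\alpha^2$ and $q(\pm\phi_+)=0$. By
concavity,
\begin{equation}\label{qlow}
  \alpha^2\big(1-|r|/\phi_+\big)\le q(r)\le\alpha^2,\qquad |r|\le\phi_+ .
\end{equation}
In particular $s'(q_j)=\log[q_j/(1-q_j)]$ is integrable on this interval for all
$j\in(0,J]$.

For $p\in[0,1]$ and $w\in(0,1)$, the relative entropy is
\begin{equation}\label{H}
  H(p|w):=s(p)-s(w)-s'(w)(p-w)=s(p)-p\,s'(w)-\log(1-w).
\end{equation}
We set $H(0|0):=0$ and $H(p|0):=+\infty$ for $p>0$. Since $s''\ge4$,
\begin{equation}\label{pinsker}
  H(p|w)\ge2(p-w)^2 .
\end{equation}

\begin{proposition}\label{p:id}
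Let $0<j\le J$, $(u,\phi)\in\mc X$ and $(a,b)\subseteq I$. Then, with values in
$(-\infty,+\infty]$,
\begin{equation}\label{id}
\begin{split}
  \int_a^b\big[g(u,\phi,\phi')-\log j\big]\,dx
  &=\int_{\phi(a)}^{\phi(b)}s'(q_j(r))\,dr\\
  &\quad+\int_a^b\big[H(u|\rho(\phi))+H(\phi'|q_j(\phi))\big]\,dx .
\end{split}
\end{equation}
The last integral is nonnegative. It vanishes if and only if $u=\rho(\phi)$ and
$\phi'=q_j(\phi)$ a.e.\ in $(a,b)$.
\end{proposition}

\begin{proof}
By \eqref{H}, $H(u|\rho(r))=s(u)-ur+\log(1+e^r)$. As
$\log f(\rho(r))=r-2\log(1+e^r)$, we get
\begin{equation}\label{gsplit}
  g(u,r,p)=H(u|\rho(r))+s(p)+\log f(\rho(r)).
\end{equation}
Now $\log f(\rho(r))-\log j=-\log(1-q_j(r))$. If $q_j(r)>0$, a second use of
\eqref{H} gives
\[
  g(u,r,p)-\log j=H(u|\rho(r))+H(p|q_j(r))+p\,s'(q_j(r)).
\]
This remains true for $q_j(r)=p=0$ if the last term is read as zero. On the set
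where $q_j(\phi)=0$ we have $\phi=\pm\phi_+$, so $\phi'=0$ a.e.\ there. We may
therefore put $r=\phi(x)$, $p=\phi'(x)$ and integrate. Since $\phi$ is monotone
and Lipschitz, the change of variable $r=\phi(x)$ shows that the last term is
integrable and yields \eqref{id}. The final assertion follows from
\eqref{pinsker}.
\end{proof}

With $j=J$ and $(a,b)=I$, the identity reads $\mc G=m+\mc R$ on $\mc D$, where
\[
  m:=\int_{\phi_-}^{\phi_+}s'(q(r))\,dr,\qquad
  \mc R(u,\phi):=\int_I\big[H(u|\rho(\phi))+H(\phi'|q(\phi))\big]\,dx .
\]

\begin{proposition}\label{p:min}
We have $\min\mc G=m$. The only minimizer is $(\bar u,\bar\phi)$ if $I=\R_+$, and
the minimizers are the pairs $(\tau_z\bar u,\tau_z\bar\phi)$, $z\in\R$, if
$I=\R$. If $|I_\ell|>\phi_+-\phi_-$, then $\mc G_\ell$ has a unique minimizer
$(\bar u_\ell,\bar\phi_\ell)$, and $\bar u_\ell=\rho(\bar\phi_\ell)$ is the
stationary solution of \eqref{burgers} on $I_\ell$.
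\end{proposition}

\begin{proof}
We have $\mc R=0$ if and only if $u=\rho(\phi)$ and $\phi'=q(\phi)$. A solution
of this equation is determined by its value at one point. If $I=\R_+$ then
$\phi(0)=\phi_-$, and if $I=\R$ then $\phi(z)=0$ for some $z$. This proves the
claims on $\mc G$.

The solution of $\phi'=q_j(\phi)$ goes from $\phi_-$ to $\phi_+$ over a length
$\int_{\phi_-}^{\phi_+}dr/q_j(r)$. As $j$ runs through $(0,J)$, this length
increases continuously from $\phi_+-\phi_-$ to $+\infty$. Choose $j$ so that it
equals $|I_\ell|$, and apply Proposition~\ref{p:id} on $I_\ell$.
\end{proof}

\section{Variational convergence of the unscaled energies}\label{s:3}

Here we treat the line and the half-line together. Nothing in this section is
used in the next one. A \emph{center} of $\phi\in\mc C$ is any zero of $\phi$ if
$I=\R$, and is the point $0$ if $I=\R_+$. We set
\[
  N_z(u,\phi):=\|u-\tau_zu_*\|_{L^2(I)}^2+\|\phi-\tau_z\phi_*\|_{L^1(I)} .
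\]
The letter $C$ denotes positive constants that depend only on $u_\pm$.

\begin{theorem}\label{t:zero}
Let $u_-+u_+\ge1$.
\begin{itemize}
\item[(i)] If $(u,\phi)\in\mc D$ and $z$ is a center of $\phi$, then
\begin{equation}\label{bounds}
  C^{-1}N_z(u,\phi)-C\le\mc G(u,\phi)\le C\,N_0(u,\phi).
\end{equation}
The functional $\mc G$ is lower semicontinuous. If
$\sup_n\mc G(u_n,\phi_n)<+\infty$ and $z_n$ is a center of $\phi_n$, then
$\{(\tau_{-z_n}u_n,\tau_{-z_n}\phi_n)\}$ is precompact. In particular $\mc G$ is
coercive when $I=\R_+$.
\item[(ii)] The family $\{\mc G_\ell\}$ is equi-coercive if $I=\R_+$, and
equi-coercive up to translations if $I=\R$. As $\ell\to\infty$ it
$\Gamma$-converges to $\mc G$, and
$(\bar u_\ell,\bar\phi_\ell)\to(\bar u,\bar\phi)$.
\end{itemize}
\end{theorem}

\begin{remark}
Together with Proposition~\ref{p:min}, this is the content of
\cite[Theorems~3.3 and~3.4]{bp}. In the arXiv version of that paper the $L^2$
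norm is not squared. The lower bound in that form follows from \eqref{bounds}.
In the upper bound the square is needed. Indeed, replacing $\bar u$ by $0$ on
$(0,n)$ and keeping $\bar\phi$ raises the energy by at least $2u_-^2n$, while
$\|u-u_*\|_{L^2}=O(\sqrt n)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:zero}]
\emph{Proof of \emph{(i)}.}
The inequality $\log x\le x-1$ gives $H(p|w)\le(p-w)^2/f(w)$. Moreover $s\le0$,
$f(\rho(\phi))\ge J$, and $\log f\circ\rho$ is $1$-Lipschitz. Hence
\eqref{gsplit} yields
\[
  g(u,\phi,\phi')-\log J\le J^{-1}(u-\rho(\phi))^2+|\phi-\phi_*| .
\]
Since $|\rho(\phi)-\tau_zu_*|^2\le|\phi-\tau_z\phi_*|$ for every $z$, the upper
bound follows. In particular the integrand of $\mc G$ is in $L^1(I)$ on $\mc D$.

For the lower bound, let $(u,\phi)\in\mc X$. By \eqref{H}, for $w\in(0,1)$,
\[
  H(p|w)=H\big(p\,\big|\,\tfrac w{2-w}\big)-p\log2-\log\big(1-\tfrac w2\big)
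  \ge\tfrac w2-p\log2 ,
\]
and the resulting inequality is trivial for $w=0$. With \eqref{pinsker}, we
deduce
\[
  \mc R(u,\phi)\ge2\|u-\rho(\phi)\|_{L^2}^2+\frac12\int_Iq(\phi)\,dx
  -(\phi_+-\phi_-)\log2 .
\]
If $z$ is a center, then $|\phi-\tau_z\phi_*|\le Cq(\phi)$ by \eqref{qlow}, where
for $I=\R_+$ we use $\phi_->-\phi_+$. Thus $N_z\le C(\mc R+1)$, which proves
\eqref{bounds}. It also shows that $\mc R=+\infty$ outside $\mc D$, so that
$\mc G=m+\mc R$ on all of $\mc X$.

On a bounded interval $(a,b)$, convergence in $\mc X$ implies weak $L^2$
convergence of $u$ and $\phi'$. Since $s$ is convex and continuous, the left side
of \eqref{id} is then lower semicontinuous, while the first term on the right is
continuous. So the last integral in \eqref{id} is lower semicontinuous. For
$j=J$, the supremum of these integrals over bounded intervals is $\mc R$. Hence
$\mc G$ is lower semicontinuous.

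Finally, if the energies are bounded, \eqref{bounds} and the monotonicity of
$\phi_n$ show that $|x|\,|\phi_n(x+z_n)-\phi_*(x)|$ is bounded uniformly in $x$
and $n$. The $\phi_n$ are $1$-Lipschitz, so $\{\tau_{-z_n}\phi_n\}$ is precompact
in $\mc C$ by the Arzel\`a--Ascoli theorem. The space $L^\infty(I;[0,1])$ is
weak* compact.

\smallskip\noindent\emph{Proof of \emph{(ii)}.}
As $\mc G_\ell\ge\mc G$, the compactness and the liminf inequality follow from
(i). Given $(u,\phi)\in\mc D$, let $(u_\ell,\phi_\ell)=(u,\phi)$ for
$|x|\le\ell-1$ and $(u_\ell,\phi_\ell)=(u_*,\phi_*)$ for $|x|\ge\ell$. In between,
take $u_\ell=u_*$ and $\phi_\ell$ affine. There $\phi_\ell-\phi_*$ and
$\phi_\ell'$ tend to zero uniformly, and so does the integrand. Therefore
$(u_\ell,\phi_\ell)\in B_\ell$ for large $\ell$, $(u_\ell,\phi_\ell)\to(u,\phi)$,
and $\mc G_\ell(u_\ell,\phi_\ell)\to\mc G(u,\phi)$.

The point $0$ is a center of $\bar\phi_\ell$; for $I=\R$ this holds because $q_j$
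is even. Since $\min\mc G_\ell$ is nonincreasing in $\ell$, the minimizers are
precompact as $\ell\to\infty$. By $\Gamma$-convergence their limit points
minimize $\mc G$, and they have center $0$. Proposition~\ref{p:min} identifies
them as $(\bar u,\bar\phi)$.
\end{proof}

\section{Development by $\Gamma$-convergence}\label{s:4}

From now on $u_\pm=(1\pm\alpha)/2$, so that $I=\R$ and $\phi_-=-\phi_+$. The
rescaled excess energy is
\[
  \hat{\mc G}_\ell:=e^{\alpha\ell}\big[\mc G_\ell-\min\mc G\big].
\]
By Proposition~\ref{p:min}, it equals $e^{\alpha\ell}\mc R$ on $B_\ell$ and
$+\infty$ elsewhere.

\begin{theorem}[Bertini--Ponsiglione]\label{t:main}
Let $\alpha\in(0,1)$ and $u_\pm=(1\pm\alpha)/2$.
\begin{itemize}
\item[(i)] If
$\limsup_{\ell\to\infty}\hat{\mc G}_\ell(u_\ell,\phi_\ell)<+\infty$, then a
subsequence of $(u_\ell,\phi_\ell)$ converges in $\mc X$ to
$(\tau_z\bar u,\tau_z\bar\phi)$ for some $z\in\R$. In particular
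$\{\hat{\mc G}_\ell\}$ is equi-coercive.
\item[(ii)] As $\ell\to\infty$, $\hat{\mc G}_\ell$ $\Gamma$-converges to
\[
  \hat{\mc G}(u,\phi):=
  \begin{cases}
    \dfrac{8\alpha}{1-\alpha^2}\cosh(\alpha z)
      &\text{if }(u,\phi)=(\tau_z\bar u,\tau_z\bar\phi),\ z\in\R,\\[2mm]
    +\infty&\text{otherwise.}
  \end{cases}
\]
\end{itemize}
\end{theorem}

\begin{remark}
The same conclusions follow for the functionals
$\inf_\phi\hat{\mc G}_\ell(\cdot,\phi)$ of $u$ alone, with limit
$\inf_\phi\hat{\mc G}(\cdot,\phi)$. It suffices to pick an almost optimal
$\phi_\ell$ for each $u_\ell$ and to apply the theorem.
\end{remark}

We need three short lemmas. The first gives the exact cost of a shift, the second
its asymptotics, and the third the distance from the wave. For $0<j<J$ let
\[
  T(j):=\int_0^{\phi_+}\frac{dr}{q_j(r)}
\]
be the length over which the solution of $\phi'=q_j(\phi)$ goes from $0$ to
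$\phi_+$. The map $T$ is an increasing bijection of $(0,J)$ onto
$(\phi_+,\infty)$. We denote its inverse by $t\mapsto J_t$, so that $J_t$ is the
current of $\bar u_t$, and we define
\[
  E(L):=\int_L^\infty\log\frac J{J_t}\,dt>0,\qquad L>\phi_+ .
\]

\begin{lemma}\label{l:exact}
Let $z\in\R$ and $L_\pm>\phi_+$. Consider the pairs $(u,\phi)\in\mc X$ with
$\phi(z)=0$ that equal $(u_-,\phi_-)$ for $x\le z-L_-$ and $(u_+,\phi_+)$ for
$x\ge z+L_+$. The minimum of $\mc R$ over these pairs is attained and equals
$E(L_-)+E(L_+)$.
\end{lemma}

\begin{proof}
Let $W(j):=\int_0^{\phi_+}s'(q_j(r))\,dr$, so that $m=2W(J)$. Write $L=L_+$ and
apply \eqref{id} on $(z,z+L)$ with $j=J_L$. We obtain
\begin{equation}\label{half}
  \int_z^\infty\big[g(u,\phi,\phi')-\log J\big]\,dx-W(J)
  \ge W(J_L)-W(J)-L\log\frac J{J_L} .
\end{equation}
Equality holds when $u=\rho(\phi)$ and $\phi'=q_{J_L}(\phi)$ on $(z,z+L)$. This
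choice is admissible because $T(J_L)=L$ and $0<q_{J_L}<1$.

From $\partial_jq_j=-(1-q_j)/j$ we get $\partial_j\,s'(q_j)=-1/(jq_j)$. Using
Tonelli's theorem twice, we find that the right side of \eqref{half} equals
\[
  \int_{J_L}^J\big(T(j)-L\big)\,\frac{dj}j
  =\int_L^\infty\!\!\int_{J_t}^J\frac{dj}j\,dt=E(L).
\]
Since $q_j$ is even, the same argument applies on $(-\infty,z)$ with $L=L_-$.
Adding the two contributions gives $\mc G-m=\mc R$ on the left and proves the
lemma.
\end{proof}

\begin{lemma}\label{l:asym}
$\displaystyle\lim_{L\to\infty}e^{\alpha L}E(L)=\kappa:=\frac{4\alpha}{1-\alpha^2}$.
\end{lemma}

\begin{proof}
Write $J_t=(1-\beta^2)/4$ with $\beta=\beta(t)\in(\alpha,1)$. The solution
\eqref{tanh} reaches $u_+$ at $x=t$. Thus $\beta\tanh(\beta t/2)=\alpha$, that is,
\[
  \beta-\alpha=(\beta+\alpha)\,e^{-\beta t}.
\]
Hence $0<\beta-\alpha\le2e^{-\alpha t}$. It follows that $(\beta-\alpha)t\to0$ as
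$t\to\infty$, and so $\beta-\alpha\sim2\alpha e^{-\alpha t}$. Therefore
\[
  \log\frac J{J_t}=\log\frac{1-\alpha^2}{1-\beta^2}
  \sim\frac{2\alpha}{1-\alpha^2}\,(\beta-\alpha)\sim\alpha\kappa\,e^{-\alpha t},
\]
and we integrate over $(L,\infty)$.
\end{proof}

\begin{lemma}\label{l:stab}
If $(u,\phi)\in B_\ell$ and $\phi(z)=0$, then
\[
  \|u-\rho(\phi)\|_{L^2}^2\le\tfrac12\,\mc R(u,\phi),\qquad
  \|\phi-\tau_z\bar\phi\|_{L^\infty}^2\le\ell\,\mc R(u,\phi).
\]
\end{lemma}

\begin{proof}
Let $h:=\phi'-q(\phi)$. By \eqref{pinsker},
$\|u-\rho(\phi)\|_{L^2}^2+\|h\|_{L^2}^2\le\mc R/2$, which contains the first
bound. Let $d:=\phi-\tau_z\bar\phi$, so that $d(z)=0$. To the right of $z$, both
$\phi$ and $\tau_z\bar\phi$ take values in $[0,\phi_+]$, where $q$ is decreasing.
Hence, for a.e.\ $x>z$,
\[
  |d|'=\sgn(d)\,\big[h+q(\phi)-q(\tau_z\bar\phi)\big]\le|h| .
\]
In the same way $|d|'\ge-|h|$ for a.e.\ $x<z$. Since $h$ vanishes outside
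$[-\ell,\ell]$, we conclude that
$\|d\|_{L^\infty}^2\le\|h\|_{L^1}^2\le2\ell\,\|h\|_{L^2}^2\le\ell\,\mc R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Proof of \emph{(i)}.}
For large $\ell$ we have $(u_\ell,\phi_\ell)\in B_\ell$ and
$\mc R(u_\ell,\phi_\ell)\le Ke^{-\alpha\ell}$, for some constant $K$. Let
$z_\ell\in(-\ell,\ell)$ be a zero of $\phi_\ell$, and fix $M>0$ with
$\kappa e^{\alpha M}>K$. If $|z_\ell|\ge M$ and $\ell>M+\phi_+$, then
Lemma~\ref{l:exact} applies with one of the lengths $L_\pm$ equal to $\ell-M$ and
the other equal to $2\ell$. It gives $K\ge e^{\alpha\ell}E(\ell-M)$, which is
false for large $\ell$ by Lemma~\ref{l:asym}. Thus $\{z_\ell\}$ is bounded, and
$z_\ell\to z$ along a subsequence.

Since $\ell e^{-\alpha\ell}\to0$, Lemma~\ref{l:stab} shows that
$\phi_\ell\to\tau_z\bar\phi$ uniformly, whence $\rho(\phi_\ell)\to\tau_z\bar u$
uniformly. It also shows that the bounded sequence $u_\ell-\rho(\phi_\ell)$ tends
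to zero in $L^2$, hence weakly*. So
$(u_\ell,\phi_\ell)\to(\tau_z\bar u,\tau_z\bar\phi)$ in $\mc X$.

\smallskip\noindent\emph{Proof of \emph{(ii)}.}
By Lemma~\ref{l:asym}, whenever $z_\ell\to z\in\R$,
\begin{equation}\label{cosh}
  e^{\alpha\ell}\big[E(\ell+z_\ell)+E(\ell-z_\ell)\big]
  \longrightarrow2\kappa\cosh(\alpha z)
  =\hat{\mc G}(\tau_z\bar u,\tau_z\bar\phi).
\end{equation}
Let $(u_\ell,\phi_\ell)\to(u,\phi)$. To prove the liminf inequality we may pass
to a subsequence and assume that $\hat{\mc G}_\ell(u_\ell,\phi_\ell)$ has a finite
limit. By the proof of (i), along a further subsequence the zeros $z_\ell$
converge to some $z$, and $(u,\phi)=(\tau_z\bar u,\tau_z\bar\phi)$.
Lemma~\ref{l:exact} with $L_\pm=\ell\mp z_\ell$ bounds
$\hat{\mc G}_\ell(u_\ell,\phi_\ell)$ from below by the left side of \eqref{cosh},
and the inequality follows.

A recovery sequence is needed only for the pairs
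$(\tau_z\bar u,\tau_z\bar\phi)$. For $\ell>|z|+\phi_+$, let
$(u_\ell,\phi_\ell)\in B_\ell$ be the minimizer in Lemma~\ref{l:exact} with
$L_\pm=\ell\mp z$. By \eqref{cosh},
$\hat{\mc G}_\ell(u_\ell,\phi_\ell)\to\hat{\mc G}(\tau_z\bar u,\tau_z\bar\phi)$.
In particular $\mc R(u_\ell,\phi_\ell)=O(e^{-\alpha\ell})$. As $\phi_\ell(z)=0$,
Lemma~\ref{l:stab} gives $(u_\ell,\phi_\ell)\to(\tau_z\bar u,\tau_z\bar\phi)$,
exactly as in the proof of (i).
\end{proof}

\end{document}
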